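\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Fuj}{\mathrm{Fuj}}
\newcommand{\eps}{\varepsilon}

\title{Neither Fujita nor Strauss: the critical exponent for semi-linear waves with scale-invariant damping and dominant mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $u_{tt}-\Delta u+\mu t^{-1}u_t+\nu^2t^{-2}u=|u|^p$ when $\delta=(\mu-1)^2-4\nu^2$ is negative. In this regime the shifted Fujita exponent exceeds the shifted Strauss exponent exactly when $n=1$ and $\mu>3$. We show that the usual rule, by which the larger of the two is critical, then fails.

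The critical exponent is always strictly larger than the Strauss exponent. It is strictly smaller than the Fujita exponent for every $\delta<0$ if $\mu$ is large, and for every $\mu>3$ if $|\delta|$ is small or large. As $\delta\uparrow0$ we determine the threshold, from both sides, up to an error $o(|\delta|)$. The mechanism is a Hopf bifurcation at the Fujita exponent, through which the nonnegative source $|u|^p$ acts as a damping.
\end{abstract}

\section{Introduction}

The purpose of this paper is to locate the critical exponent of the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
u_{tt}-\Delta u+\dfrac{\mu}{t}u_t+\dfrac{\nu^2}{t^2}u=|u|^p, & t>1,\ x\in\mathbb R^n,\\[4pt]
u(1,x)=\eps u_0(x),\quad u_t(1,x)=\eps u_1(x),
\end{cases}
\end{equation}
with $\mu>0$, when the mass dominates the damping in the sense that
\[
\delta:=(\mu-1)^2-4\nu^2<0 .
\]
Up to a shift of time, \eqref{CP} is the model of Palmieri and Reissig \cite{PR}. They asked whether a Fujita or a Strauss exponent separates blow-up from global existence of small solutions. We shall see that for $\delta<0$ the answer can be neither.

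Let us recall the background. The Fujita exponent $p_{\Fuj}(n)=1+\frac2n$ is critical for the wave equation with constant damping \cite{TY,Zh}. Without damping the critical power is the Strauss exponent $p_0(n)$, the positive root of $(n-1)p^2-(n+1)p-2=0$; see \cite{John,GLS}. Scale-invariant damping lies between these models, and both exponents occur for it with shifted dimensions \cite{Wa,DLR}.

For $\delta\ge0$ the expected critical exponent of \eqref{CP} is
\begin{equation}\label{formula}
\max\Big\{p_0(n+\mu),\ p_{\Fuj}\Big(n+\frac{\mu-1-\Re\sqrt\delta}{2}\Big)\Big\}.
\end{equation}
Blow-up below this value was proved in \cite{NPR} for the Fujita part, in \cite{PR} for $\delta\in(0,1]$, in \cite{IS} for $\nu=0$, and in \cite{PT} in general. For $\nu=0$, global existence above it was proved in \cite{DA} when $n=1$; for progress in two and three dimensions see \cite{HLY,LY}.

Less is known for $\delta<0$. The spatial integral of a linear solution then oscillates in $\log t$, which destroys the positivity behind the Fujita argument. Global existence for sufficiently large $p$ is studied in \cite{NPR,DP}. Marcon, Nunes do Nascimento and Santos \cite{MNS1,MNS2} recently proved blow-up up to a Strauss-type exponent for a Tricomi-type equation in the oscillatory regime, and Hamza \cite{Ha} treated the non-linearity $|u_t|^p$. To our knowledge, the role of the Fujita exponent for $\delta<0$ has remained open.

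The linear decay rates suggest keeping \eqref{formula}, with $\Re\sqrt\delta=0$. Now $p>p_0(n+\mu)$ is equivalent to $\frac2{p-1}<\frac{n+\mu-1}2+\frac1p$. Hence $p=p_{\Fuj}(n+\frac{\mu-1}2)$ exceeds $p_0(n+\mu)$ if and only if $np<2$, that is, if and only if
\[
n=1\quad\text{and}\quad\mu>3 .
\]
This is therefore the whole range in which \eqref{formula} predicts a Fujita exponent above the Strauss exponent for $\delta<0$. We assume these two conditions from now on.

\subsection{Notations}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The rising factorial is $(a)_j$. The symbol $\|\cdot\|$ denotes the supremum norm in a variable $y\in(-1,1)$. We put
\[
p_S=p_0(1+\mu),\qquad p_F=p_{\Fuj}\Big(\frac{\mu+1}2\Big)=\frac{\mu+5}{\mu+1},
\]
so that $p_S<p_F<2$, and
\[
\omega=\tfrac12\sqrt{-\delta},\qquad \lambda=\frac2{p-1}-\frac{\mu+1}2,\qquad \gamma=2-\frac\mu2(p-1)=(p-1)\Big(\frac12+\lambda\Big).
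\]
Thus $p<p_F$ means $\lambda>0$, and $p>p_S$ means $\lambda<\frac1p-\frac12$. For $p\ge p_S$ we have $\gamma\le1-1/p_S<\frac12$, and at $p=p_F$ we have $\gamma=2/(\mu+1)$. Finally, $\Xi(z)=\frac{\Gamma'}{\Gamma}(z+\frac12)-\frac{\Gamma'}{\Gamma}(z)$.

\subsection{Main results}

We say that (GE) holds for an exponent $p$ if, for every compactly supported $(u_0,u_1)\in\mathcal C^2\times\mathcal C^1$, the classical solution of \eqref{CP} is global for all sufficiently small $\eps>0$. The critical exponent is
\[
p_c=p_c(\mu,\delta)=\inf\{\bar p>1:\ \text{(GE) holds for all }p>\bar p\}.
\]

\begin{thm}\label{T1}
Let $\mu>3$ and $\delta<0$. Then $p_S<p_c\le p_F$. More precisely, let $u_0=0$ and let $u_1\ge0$ be non-trivial and supported in $(-1,1)$. There is $p_1>p_S$ such that, for $1<p\le p_1$ and all small $\eps$, the solution blows up in finite time.
\end{thm}

The new part of this statement is the blow-up above $p_S$. The next theorem disproves \eqref{formula}.

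\begin{thm}\label{T2}
There are $\mu_0>3$ and, for each $\mu>3$, a number $\delta_0(\mu)<0$ such that
\[
p_S<p_c<p_F
\]
in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\mu\ge\mu_0$, and $\delta<0$ is arbitrary;
\item[\rm(ii)] $\mu>3$ is arbitrary, and $\delta\le\delta_0(\mu)$.
\end{itemize}
In these cases there are $p_2<p_F$ and $C>1$, depending only on $\mu$ and $\delta$, with the following property. If $p_2<p<p_F$, $(\int u_0,\int u_1)\ne(0,0)$ and $\eps$ is small, then for both signs
\begin{equation}\label{amp}
C^{-1}(p_F-p)^{\frac1{2p-2}}\le\limsup_{t\to\infty}\big(\pm t^{\frac2{p-1}}u(t,0)\big)\le C(p_F-p)^{\frac1{2p-2}} .
\end{equation}
\end{thm}

\begin{rmk}
The bounds in \eqref{amp} do not depend on the data or on $\eps$. The rate $t^{-2/(p-1)}$ is faster than the rate $t^{-(\mu+1)/2}$ of the linear solution. So the source $|u|^p$ improves the decay.
\end{rmk}

For small $|\delta|$ we can identify the threshold. Let
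\[
V(\xi)=\frac{\xi^2}2-\frac{|\xi|^{p_F}\xi}{p_F+1},\qquad E_*=V(1).
\]
For $0<E\le E_*$, integrate clockwise over the closed curve $\{\frac12v^2+V(\xi)=E,\ \xi\le1\}$ to define
\[
I(E)=\oint v\,d\xi,\qquad J(E)=\oint p_F|\xi|^{p_F-2}\xi\,v\,d\xi .
\]
Then $J>0$, because $V(\xi)<V(-\xi)$ for $\xi>0$. Moreover $J/I$ is continuous and tends to $0$ as $E\to0$. Set
\[
Q=\max_{0<E\le E_*}\frac{J(E)}{I(E)},\qquad \Theta=\Xi\Big(\frac12-\frac2{\mu+1}\Big)-\Xi\Big(\frac12\Big),\qquad c(\mu)=\frac{\Theta\,Q}{(\mu+1)^2}.
\]
These three numbers are positive.

\begin{thm}\label{T3}
Let $\mu>3$ and $\eta>0$. If $\delta<0$ is close enough to $0$, then {\rm(GE)} holds for all $p\ge p_F-(c(\mu)-\eta)|\delta|$ and fails for all $1<p\le p_F-(c(\mu)+\eta)|\delta|$. In particular
\[
p_c(\mu,\delta)=p_F-c(\mu)|\delta|+o(|\delta|)\qquad\text{as }\delta\uparrow0 .
\]
\end{thm}

\section{Overview of the method}

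The function $w=t^{\mu/2}u$ solves
\begin{equation}\label{weq}
\mathcal Pw=t^{\gamma-2}|w|^p,\qquad \mathcal P=\partial_t^2-\partial_x^2+\big(\tfrac14+\omega^2\big)t^{-2}.
\end{equation}
In Section \ref{S3} we pass to self-similar variables. There the solution splits into a complex amplitude $A$, with linear growth rate $\lambda+i\omega$, and a remainder controlled by $A$. Thus $p_F$ is a Hopf bifurcation point.

The linear profile is larger near the light cone, and what the source produces there reaches the interior late. The amplitude therefore feels the repulsive force $|u|^p$ with a delay, which equals $\Theta$ in the limit $\omega\to0$. A delayed repulsive force can damp an oscillator. As $|u|^p$ is even, the effect appears only at second order. We compute it in Section \ref{S5}, which proves Theorem \ref{T2}. For small $\omega$ the dynamics is almost planar and can be followed up to blow-up; this gives Theorem \ref{T3} in Section \ref{S6}. Theorem \ref{T1} is proved in Section \ref{S4}.

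Several tools are borrowed. Hypergeometric kernels are used as in \cite{YG,PR}. Self-similar solutions of the adjoint equation serve as test functions as in \cite{IS,ISW}. Finite-dimensional reduction in scaling variables was applied to damped waves by Gallay and Raugel \cite{GR}. The averaging arguments are modelled on the Hopf and Bogdanov--Takens bifurcations \cite{GH}. We give them directly, since $|u|^p$ is not $\mathcal C^2$.

\section{An integral representation in self-similar variables}\label{S3}

Let the data be supported in $[-R,R]$, so that $w$ is supported in $|x|\le t-1+R$. The Riemann function of $\mathcal P$ gives the retarded kernel
\[
\mathcal E(t,x;t',x')=\tfrac12P_{-1/2+i\omega}(Z)\,\mathbf 1_{|x-x'|<t-t'},\qquad Z=\frac{t^2+t'^2-(x-x')^2}{2tt'},
\]
and $|\mathcal E|\le\frac12$. As usual in one dimension, a locally bounded solution of the integral form of \eqref{weq} is the unique classical solution. Put
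\[
\sigma=\log\max\Big\{1,\frac{t^2-x^2}t\Big\},\qquad y=\frac xt,\qquad X=1-y^2 .
\]
The function $\sigma$ does not decrease along future directed causal curves. Let $\Omega_0$ be the part of $\{t\ge1,\ |x|\le t-1+R\}$ where $\sigma=0$. Its time slices have length at most $2R$. The region $\sigma>0$ has coordinates $(\sigma,y)\in(0,\infty)\times(-1,1)$, with $t=e^\sigma/X$ and $dx\,dt=t^2dy\,d\sigma$.

In this section $p\ge p_S$. Fix $\kappa>0$ with $3\kappa<1/p_S-1/2$, and define
\[
g=X^{-\gamma},\qquad N=\int_{-1}^1X^{-\frac12+i\omega}dy,\qquad \langle F\rangle=\frac1N\int_{-1}^1X^{-\frac12+i\omega}F\,dy .
\]
Then $X^{-1/2-3\kappa}g$ is integrable, uniformly in $p$. The constants below are uniform for $p_S\le p\le p_F$ and for bounded $\omega$. Only those with subscript $0$, and those in Lemma \ref{Llin}, depend on the data.

\begin{lemma}\label{Lker}
Suppose $t^2-x^2\ge t>0$. Put $\zeta=e^\sigma/t'$ and assume $|2Z-\zeta|\le K$. Then
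\[
\mathcal E=\Re\frac{\zeta^{-\frac12+i\omega}}{i\omega N}+O_K\big(\zeta^{-\frac12-3\kappa}\big).
\]
\end{lemma}

\begin{proof}
If $\zeta\le K+4$, both $\mathcal E$ and the main term are $O(\zeta^{-1/2}(1+|\log\zeta|))$. Otherwise $t>t'$ and $Z\ge2$, so \eqref{Leg} applies. The error is then $\omega^{-1}$ times the imaginary part of a function that is real at $\omega=0$ and has $\omega$-derivative $O(\zeta^{-3/2}\log\zeta)$.
\end{proof}

\begin{prop}\label{Prep}
For small $\eps$ the solution exists in $\Omega_0$, and $|w|\le C_0\eps$ there. In the region $\sigma>0$, the function $U=e^{\sigma/2}w$ satisfies
\begin{equation}\label{Volt}
U(\sigma)=U_0(\sigma)+\int_0^\sigma e^{(p-1)\lambda\sigma'}\mathcal K(\sigma-\sigma')\big[g|U(\sigma')|^p\big]\,d\sigma' .
\end{equation}
Here $\mathcal K(s)$ is a real linear operator and, for real $F$,
\begin{equation}\label{Kdec}
\mathcal K(s)F=\Re\Big(\frac{e^{i\omega s}}{i\omega}\langle F\rangle\Big)+\mathcal R(s)F,\qquad \|\mathcal R(s)F\|\le Ce^{-3\kappa s}\big\|X^{-\frac12-3\kappa}F\big\|_{L^1}.
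\end{equation}
Moreover $\|U_0(\sigma)-\Re(A_0e^{i\omega\sigma})\|\le C_0\eps e^{-3\kappa\sigma}$, where $|A_0-\eps A_1|\le C_0\eps^p/\omega$ and
\[
A_1=\frac1{i\omega N}\int\Big(u_1+\Big(\frac{\mu-1}2+i\omega\Big)u_0\Big)dx .
\]
\end{prop}

\begin{proof}
Let $w_L$ be the linear solution. Let $\chi_0(t)$ be a cutoff equal to $1$ near $t=1$ and to $0$ for $t\ge2$. Then $w_L=\chi_0w_L+\iint\mathcal EF_0$, where $F_0=\mathcal P((1-\chi_0)w_L)$ is $O(\eps)$ and has compact support. In particular $w_L=O(\eps)$. Since $t^{\gamma-2}$ is integrable on $\Omega_0$, a contraction in $L^\infty(\Omega_0)$ proves the first claim.

For $\sigma>0$ we have
\[
2Z-\zeta=\frac{2yx'}{t'}+\frac{t'^2-x'^2}{tt'} .
\]
This is bounded for sources in $\Omega_0$ or in the support of $F_0$. It is at most $3$ in modulus for sources with $0<\sigma'\le\sigma$. For the latter, $\zeta=e^{\sigma-\sigma'}X'$, and $\mathcal E$ depends only on $s=\sigma-\sigma'$, $y$ and $y'$. Let $\mathcal K(s)$ have kernel $e^{s/2}\mathcal E$. A change of variables gives \eqref{Volt}, and Lemma \ref{Lker} gives \eqref{Kdec}.

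The function $U_0$ collects $w_L$ and the source in $\Omega_0$. Since $t^{1/2+3\kappa+\gamma-2}$ is integrable on $\Omega_0$, Lemma \ref{Lker} yields the expansion of $U_0$, with
\[
A_0=\frac1{i\omega N}\iint t^{\frac12-i\omega}\big(F_0+\mathbf 1_{\Omega_0}t^{\gamma-2}|w|^p\big)\,dx\,dt .
\]
As $\mathcal Pt^{1/2-i\omega}=0$, Green's formula shows that $F_0$ contributes $\eps A_1$.
\end{proof}

The Volterra equation \eqref{Volt} can be continued as long as $U$ stays bounded. Its solution depends continuously on $\eps$. If it exists for all $\sigma$, then $u$ is global.

\begin{lemma}\label{Llin}
Property {\rm(GE)} holds for $p>p_F$. If $p_S\le p<p_F$, there is $b_0>0$ with the following property. Let $0<b\le b_0$, let $\eps$ be small, and define $\sigma_1$ by $(\eps\omega^{-1}e^{\lambda\sigma_1})^{p-1}=b\lambda\omega$. Then on $[0,\sigma_1]$
\[
\|U\|\lesssim\eps/\omega,\qquad \|U-U_0\|\lesssim b\,\eps/\omega .
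\]
\end{lemma}

\begin{proof}
We have $\|U_0\|\lesssim\eps/\omega$ and
\[
\|U(\sigma)-U_0(\sigma)\|\lesssim\omega^{-1}\int_0^\sigma e^{(p-1)\lambda\sigma'}\|U(\sigma')\|^pd\sigma'.
\]
Both assertions follow by a continuity argument.
\end{proof}

Now let $|\lambda|\le\kappa$, and put $\phi=e^{\lambda\sigma}U$ and $f(\xi)=|\xi|^p$. Note that $\phi(\log t,0)=t^{2/(p-1)}u(t,0)$. Proposition \ref{Prep} says that $\phi=\Re A+\rho$, where
\begin{align}
A'&=(\lambda+i\omega)A+\frac1{i\omega}\langle gf(\phi)\rangle,\qquad A(0)=A_0,\label{Aeq}\\
\rho(\sigma)&=\rho_0(\sigma)+\int_0^\sigma e^{\lambda s}\mathcal R(s)\big[gf(\phi(\sigma-s))\big]ds,\qquad\|\rho_0(\sigma)\|\le C_0\eps e^{-\kappa\sigma}.\label{rhoeq}
\end{align}
The kernel in \eqref{rhoeq} is $O(e^{-2\kappa s})$. A continuity argument therefore gives the following. If $r$ is small, $C_0\eps\le r$, and $|\Re A|\le r$ up to time $\sigma$, then
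\begin{equation}\label{slave}
\|\phi(\sigma)\|\le3r,\qquad\|\rho(\sigma)\|\le C_0\eps e^{-\kappa\sigma}+Cr^p .
\end{equation}
In particular, the solution is global if $\Re A$ stays small.

\section{Blow-up beyond the Strauss exponent}\label{S4}

For data supported in $(-1,1)$ and $t=e^\tau$, define
\begin{equation}\label{Mdef}
M(\tau)=\int_{-1}^1\big|t^{\frac12+\lambda}w(t,ty)\big|^pdy .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{Llin} gives $p_c\le p_F$. Let $1<p<p_F$, and suppose that the solution is global.

\emph{An upper bound for $M$.} Take $0<\vartheta<1-\frac1p$ and put $\alpha=\frac12-\frac1p-\vartheta\in(-\frac12,0)$. Define $\chi(y)=\sum_{j\ge0}\chi^{}_{(j)}y^{2j}$ by
\[
\chi_{(0)}=1,\qquad\chi_{(j+1)}=\frac{(\alpha+2j)^2+\omega^2}{(2j+1)(2j+2)}\,\chi_{(j)} .
\]
Then $(\alpha+y\partial_y)^2\chi-\chi''+\omega^2\chi=0$, so $\Psi=t^{1/2-\alpha}\chi(y)$ solves $\mathcal P\Psi=0$ in $|x|<t$. The coefficients are positive and $O(j^{\alpha-3/2})$. Hence
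\[
1\le\chi\lesssim1,\qquad|\partial_t\Psi|\lesssim t^{-\frac12-\alpha}X^{-\frac12-\alpha},\qquad\big\|X^{-\frac12-\alpha}\big\|_{L^{p'}}\lesssim\vartheta^{-1/p'} .
\]
Let $\varphi=1$ on $(-\infty,0]$ and $\varphi=0$ on $[1,\infty)$, with $-\varphi'(s)$ proportional to $(s(1-s))^L$ on $[0,1]$ and $L\ge p'$. Then $|\varphi'|+|\varphi''|\lesssim|\varphi'|^{1/p}$. For $\tau\ge0$ set
\[
Y(\tau)=\eps\int u_1\chi\,dx+\iint t^{\gamma-2}|w|^p\,\Psi\,\varphi(\log t-\tau)\,dx\,dt>0,
\]
and let $k=-\alpha-\lambda=\vartheta+(\frac1p-\frac12-\lambda)$. We have $Y'(\tau)\ge\int e^{k\tau'}M(\tau')|\varphi'(\tau'-\tau)|\,d\tau'$. Testing \eqref{weq} with $\Psi\varphi(\log t-\tau)$ and using H\"older's inequality, we obtain
\[
Y(\tau)\lesssim\vartheta^{-1/p'}\int e^{k\tau'}\big(M(\tau')\,|\varphi'(\tau'-\tau)|\big)^{1/p}d\tau'\lesssim\vartheta^{-1/p'}e^{k\tau/p'}Y'(\tau)^{1/p}.
\]
Thus $Y'\gtrsim\vartheta^{p-1}e^{-(p-1)k\tau}Y^p$.

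If $p<p_S$, we may choose $\vartheta$ with $k<0$. Then $Y$ blows up, a contradiction. If $p\ge p_S$, then $k>0$, and integration over $[\tau,\infty)$ gives $Y\lesssim\vartheta^{-1}k^{1/(p-1)}e^{k\tau}$. Consequently
\begin{equation}\label{Mup}
\int_{\tau-1}^\tau M\le C\vartheta^{\frac{2-p}{p-1}}\quad(\tau\ge1),\qquad\text{provided }\ 0\le\tfrac1p-\tfrac12-\lambda\le\vartheta .
\end{equation}
The constant is uniform for $p$ near $p_S$ and small $\vartheta$.

\emph{A lower bound for $M$.} For $p\ge p_S$ near $p_S$, the number $\lambda$ is bounded away from $0$, and $A_1\neq0$. Fix a small $b$ in Lemma \ref{Llin}. As $\eps\to0$ we have $\sigma_1\to\infty$, and on $[\sigma_1-2,\sigma_1]$
\[
U=\eps\big(\Re(A_1e^{i\omega\sigma})+O(b)+o(1)\big).
\]
Integrating over $|y|\le\frac12$ gives $\int_{\sigma_1-1}^{\sigma_1}M\gtrsim(\eps e^{\lambda\sigma_1})^p\ge c_1>0$, with $c_1$ independent of $p$ and $\eps$. Since $p_S<2$, we can fix $\vartheta$ so small that this contradicts \eqref{Mup} for all $p\ge p_S$ close enough to $p_S$.
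\end{proof}

\section{Global existence below the Fujita exponent}\label{S5}

Throughout this section $\Pi=2\pi/\omega$. We expand $|\cos\theta|^p=\sum_{k\in\mathbb Z}c_ke^{2ik\theta}$.

\subsection{The amplitude over one period}

By \eqref{Kdec}, the Laplace transform $\widehat{\mathcal K}(z)=\int_0^\infty e^{-zs}\mathcal K(s)\,ds$ continues meromorphically to $\Re z>-3\kappa$, with poles only at $\pm i\omega$. Define
\[
\phi_2(\theta,y)=\sum_kc_ke^{2ik\theta}\,\widehat{\mathcal K}(2ik\omega)g,\qquad
\ell(p)=\frac1{2\pi i\omega}\int_0^{2\pi}e^{-i\theta}f'(\cos\theta)\langle g\phi_2\rangle\,d\theta .
\]
The function $\ell(p)$ is continuous. We write $\ell=\ell(p_F)$.

\begin{lemma}\label{Lper}
Fix $\mu$ and $\omega$. Suppose $r=|A(\sigma_1)|\ge C_0\eps$ and $|A|\le4r$ on $[0,\sigma_1]$. Then, as $r+|\lambda|\to0$, we have $|A|=r(1+o(1))$ on $[\sigma_1,\sigma_1+\Pi]$, and
\[
\frac{A(\sigma_1+\Pi)}{A(\sigma_1)}=1+\Pi\big(\lambda+\ell r^{2p-2}\big)+o\big(|\lambda|+r^{2p-2}\big)+O\big(r^{p-1}e^{-\kappa\sigma_1}\big).
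\]
\end{lemma}

\begin{proof}
Let $\theta=\arg A(\sigma_1)+\omega(\sigma-\sigma_1)$. By \eqref{Aeq} and \eqref{slave}, we have $|A'-i\omega A|\lesssim r^p+|\lambda|r$ on $[0,\sigma_1+\Pi]$. This proves the first claim. It also shows that, on the same interval,
\[
\|\phi-r\cos\theta\|\lesssim(r^p+|\lambda|r)(1+|\sigma-\sigma_1|)+re^{-\kappa\sigma}.
\]
Insert this into \eqref{Aeq} and \eqref{rhoeq}. As $f(\cos\theta)$ contains only even harmonics, there is no resonance. On $[\sigma_1,\sigma_1+\Pi]$ we find
\[
\phi=r\cos\theta+r^p\big(\phi_2+\Re(a_2e^{i\theta})\big)+O\big(r^{2p-1}+|\lambda|r+re^{-\kappa\sigma_1}\big),
\]
where $a_2=O(1)$ is a constant. Since $f'$ is H\"older continuous of order $p-1$,
\[
f(\phi)=r^pf(\cos\theta)+r^{2p-1}f'(\cos\theta)\big(\phi_2+\Re(a_2e^{i\theta})\big)+O\big(r^{p^2}+r^{3p-2}+|\lambda|r^p+r^pe^{-\kappa\sigma_1}\big).
\]
Now solve \eqref{Aeq} over one period by variation of constants. Both $e^{-i\theta}f(\cos\theta)$ and $e^{-i\theta}f'(\cos\theta)\Re(a_2e^{i\theta})$ change sign under $\theta\mapsto\theta+\pi$, so they have mean zero. The term with $\phi_2$ produces $\ell(p)$. Finally, both $p^2$ and $3p-2$ exceed $2p-1$.
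\end{proof}

\begin{prop}\label{Phopf}
If $\Re\ell<0$, then $p_c<p_F$, and the assertion \eqref{amp} of Theorem \ref{T2} holds.
\end{prop}

\begin{proof}
Put $r_j=|A(j\Pi)|$. Fix a small $r_*$, then take $0\le\lambda\ll r_*^{2p-2}$, and then take $\eps$ small. Suppose that $r_i\le r_*$ for all $i\le j$. If $r_j\le r_*/2$, then $r_{j+1}\le r_*$ by \eqref{Aeq} and \eqref{slave}. Otherwise $j\Pi$ is as large as we please for small $\eps$, and Lemma \ref{Lper} gives $r_{j+1}\le r_j$. So $A$ stays small and the solution is global. Together with Lemma \ref{Llin}, this proves $p_c<p_F$.

Next let $\lambda>0$ be small, and let $(\int u_0,\int u_1)\ne(0,0)$, that is, $A_1\ne0$. Put $r_\lambda=(\lambda/|\Re\ell|)^{1/(2p-2)}$. On any fixed interval, $A/\eps\to A_1e^{(\lambda+i\omega)\sigma}$ as $\eps\to0$. Hence Lemma \ref{Lper} applies from some fixed multiple of $\Pi$ on, with $r^{p-1}e^{-\kappa\sigma_1}$ negligible in comparison with $\lambda$.

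The lemma shows that $r_j$ grows geometrically while $r_j\le\frac78r_\lambda$, and decreases while $\frac98r_\lambda\le r_j\le2r_\lambda$. Each step changes $r_j$ by a factor close to $1$. Thus $r_j$ eventually stays in $[\frac34r_\lambda,\frac54r_\lambda]$, and the hypothesis $|A|\le4r_j$ on the past holds throughout. The argument of $A$ rotates with speed close to $\omega$, and $\rho=O(r_\lambda^p)$. Since $\lambda\asymp p_F-p$, we obtain \eqref{amp}.
\end{proof}

\subsection{A formula for the coefficient}

In this subsection and the next, $p=p_F$, so $\gamma=2/(\mu+1)$. By Euler's Beta integral,
\begin{equation}\label{Gdef}
G:=\langle g\rangle=\exp\int_0^\gamma\Xi\big(\tfrac12-s+i\omega\big)ds,\qquad\langle gy^{2j}\rangle=G\,\frac{(1/2)_j}{(1-\gamma+i\omega)_j}.
\end{equation}
For $k\in\mathbb Z$, put $a=i\omega(k+\frac12)$, $b=i\omega(k-\frac12)$ and $q_j=j!/(1-\gamma+i\omega)_j$. Define $e_j=e_j^{(k)}$ by
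\begin{equation}\label{rec}
e_0=1,\qquad(j+a)(j+b)e_j=j^2e_{j-1}+ab\,q_j ,
\end{equation}
and set
\[
S_k=\sum_{j\ge0}\frac{(\gamma)_j(1/2)_j}{j!^2}\,e_j,\qquad w_k=\frac{c_k^2}{c_0^2}\,\frac{p+2k}{1-4k^2},\qquad\Sigma=\sum_kw_kS_k .
\]
Let $\alpha=|ab|=|4k^2-1|\omega^2/4$. By the Cauchy--Schwarz inequality, $|j+a||j+b|\ge j^2+\alpha$. Therefore
\begin{equation}\label{conv}
|e_j|\le\frac{j^2|e_{j-1}|+\alpha|q_j|}{j^2+\alpha}.
\end{equation}
Since $|q_j|\lesssim j^\gamma$, this gives $|e_j|\lesssim1+\alpha$. Also $|w_k|\lesssim(1+|k|)^{-5}$ by \eqref{ck}. So all the series converge absolutely.

\begin{lemma}\label{Lell}
We have $\Re\ell=c_0^2\,\omega^{-3}\Im(G\Sigma)$.
\end{lemma}

\begin{proof}
The operator $t^2(\partial_t^2-\partial_x^2)$ is invariant under the inversion $(t,x)\mapsto(t,x)/(t^2-x^2)$. The new coordinates are $(e^{-\sigma},ye^{-\sigma})$, where $\sigma=\log((t^2-x^2)/t)$ now takes all real values. Consequently, for a polynomial $\mathcal Q(y)$,
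\[
t^2\mathcal P\big(e^{(z-\frac12)\sigma}\mathcal Q\big)=e^{(z-\frac12)\sigma}\mathcal L_z\mathcal Q,\qquad\mathcal L_z=(z+y\partial_y)^2-\partial_y^2+\omega^2 .
\]
For large $\Re z$, the function $e^{(z-1/2)\sigma}\mathcal Q$, extended by zero outside the cone, is $\mathcal C^2$ and vanishes to high order at the origin. Duhamel's formula then gives $\widehat{\mathcal K}(z)\mathcal L_z\mathcal Q=\mathcal Q$. By analytic continuation this holds at $z=2ik\omega$, where
\[
\mathcal L_zy^{2j}=4(j+a)(j+b)y^{2j}-2j(2j-1)y^{2j-2}.
\]
Combining this with \eqref{Gdef} and \eqref{rec}, we find by induction
\[
\big\langle g\widehat{\mathcal K}(z)y^{2j}\big\rangle=\frac G{4ab}\,\frac{(1/2)_j}{j!}\,e_j .
\]
The series $g=\sum_j(\gamma)_jy^{2j}/j!$ converges in $L^1(X^{-1/2-3\kappa}dy)$. Hence $\langle g\widehat{\mathcal K}(z)g\rangle=GS_k/(\omega^2(1-4k^2))$. Finally, $e^{-i\theta}f'(\cos\theta)=(p+i\partial_\theta)|\cos\theta|^p$, so the mean of $e^{-i\theta}f'(\cos\theta)e^{2ik\theta}$ is $(p+2k)c_k$.
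\end{proof}

\subsection{The sign of the coefficient}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, Proposition \ref{Phopf} and Lemma \ref{Lell}, it suffices to prove that $\Im(G\Sigma)<0$. Note that
\[
W:=\sum_kw_k=p\Big(1-\sum_{k\neq0}\frac{c_k^2/c_0^2}{4k^2-1}\Big)>0,
\]
because $|c_k|<c_0$ for $k\ne0$ and $\sum_{k\ne0}(4k^2-1)^{-1}=1$.

\medskip\noindent\emph{Case} (ii). Fix $\gamma$ and let $\omega\to\infty$. We have $|a|,|b|\ge\omega/2$, and $|q_j|\lesssim\omega^{-\min(j,4)}j^\gamma$ for $j\geq 1$. By \eqref{rec} and \eqref{conv},
\[
e_1=\frac1{i\omega}+O(\omega^{-2}),\qquad|e_2|+|e_3|\lesssim\omega^{-2},\qquad|e_j|\le|e_3|+\alpha\sum_{l\ge4}\frac{|q_l|}{l^2}\lesssim\frac{1+k^2}{\omega^2}\quad(j\ge4).
\]
Thus $S_k=1+\frac\gamma{2i\omega}+O((1+k^2)\omega^{-2})$. By \eqref{Gdef}, $G=1+\frac\gamma{2i\omega}+O(\omega^{-2})$. It follows that $\Im(G\Sigma)=-\gamma W/\omega+O(\omega^{-2})$, which is negative for large $\omega$.

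\medskip\noindent\emph{Case} (i). We let $\gamma\to0$, so that $p\to1$, and keep all estimates uniform in $\omega>0$. A superscript $0$ denotes the value at $\gamma=0$, $p=1$. Put
\[
m_j=\frac{(1/2)_j}{j\cdot j!},\qquad h_j=\sum_{l\le j}\frac1l,\qquad L_k=\sum_{j\ge1}m_je^0_j,\qquad d=-\Im\Xi\big(\tfrac12+i\omega\big).
\]
By Appendix \ref{App}, $\sum m_j=2\log2$, $\sum m_jh_j=\pi^2/3$, and
\begin{equation}\label{dlow}
d=\frac1{2\omega}-\frac\pi{\sinh2\pi\omega}\ge\frac{\pi^2\omega}{3+2\pi^2\omega^2},\qquad d\asymp\frac\omega{1+\omega^2}.
\end{equation}
The numbers $|q^0_j|$ decrease with $j$, and $|q_j^0-1|\le\omega h_j$.

\emph{Step 1: $k\ne0$.} Rewrite \eqref{rec} as
\[
(j+a)(j+b)(e_j-1)=j^2(e_{j-1}-1)+ab(q_j-1)-2ik\omega j .
\]
Induction gives $|e_j^0-1|\le2|k|\omega h_j$. Since $\alpha\ge\frac34\omega^2$, \eqref{conv} gives, for $j\ge1$,
\[
|e^0_j|\le\frac{1+\alpha|q^0_1|}{1+\alpha}\le\min\Big\{1,\frac{1.58}\omega\Big\}.
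\]
By \eqref{ck}, $w^0_k=(1+2k)/(1-4k^2)^3$. Therefore
\[
\sum_kw^0_k>0.92,\qquad\sum_{k\ne0}|w^0_k|=\sum_{k\ge1}\frac{4k}{(4k^2-1)^3}<0.152,\qquad\sum_{k\ne0}2|k||w^0_k|=\sum_{k\ge1}\frac{8k^2}{(4k^2-1)^3}<0.31 .
\]
It follows that
\[
\sum_{k\ne0}|w^0_k|\,|\Im L_k|\le\min\Big\{0.31\,\frac{\pi^2\omega}3,\ 0.211,\ \frac{0.334}\omega\Big\}\le0.72\,d .
\]
For the last inequality, compare the three entries with \eqref{dlow} on $(0,0.4]$, $[0.4,1.6]$ and $[1.6,\infty)$ respectively.

\emph{Step 2: $k=0$.} Here \eqref{rec} reads $(j^2+\alpha)e_j=j^2e_{j-1}+\alpha q_j$, with $\alpha=\omega^2/4$. Both $q^0_1$ and $q^0_2$ have negative imaginary part. Hence
\[
\Im e^0_1=-\frac{\omega^3}{(1+\omega^2)(4+\omega^2)},\qquad\Im e^0_2\le0,\qquad\Im e^0_j\le\alpha\sum_{l\ge3}\frac{|q^0_l|}{l^2}\le0.1\,\omega^2|q^0_3|\quad(j\ge3).
\]
As $m_1=\frac12$ and $\sum_{j\ge3}m_j<0.7$, we obtain
\[
\Im L_0\le\frac{0.42\,\omega^2}{\sqrt{(1+\omega^2)(4+\omega^2)(9+\omega^2)}}-\frac{\omega^3}{2(1+\omega^2)(4+\omega^2)} .
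\]
The right side is negative for $\omega\ge\frac34$. For $\omega\le\frac34$ it is at most $0.07\omega^2\le0.08\,d$. Together with Step 1,
\begin{equation}\label{first}
\sum_kw^0_k\Im L_k\le0.8\,d .
\end{equation}

\emph{Step 3: small $\gamma$.} For $\gamma\le\frac1{16}$ and $j\ge1$,
\[
\frac{(\gamma)_j(1/2)_j}{j!^2}=\gamma m_j\big(1+O(\gamma j^{1/8})\big),\qquad|q_j-q^0_j|\lesssim\frac{\gamma j^{1/8}}{1+\omega}.
\]
The difference $e_j-e_j^0$ satisfies the recurrence in \eqref{rec}, with source $q_j-q^0_j$ and initial value $0$. Hence
\[
|e_j-e^0_j|\le\min\{1,2\alpha\}\max_{l\le j}|q_l-q^0_l|\lesssim\gamma j^{1/8}\min\{1,(1+|k|)d\}.
\]
The two estimates for $e_j^0$ in Step 1 have obvious analogues for $k=0$, so $|\Im e^0_j|\lesssim(1+|k|)h_jd$ for all $k$. Since $m_j\lesssim j^{-3/2}$, we conclude that
\[
S_k=1+O(\gamma),\qquad\Im S_k=\gamma\Im L_k+O\big(\gamma^2(1+|k|)d\big),\qquad|\Im L_k|\lesssim(1+|k|)d .
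\]
By \eqref{Gdef} and the bounds for $\Xi$ in Appendix \ref{App}, $G=1+O(\gamma)$ and $\Im G=-\gamma d(1+O(\gamma))$. Also $\sum(1+|k|)|w_k-w_k^0|\to0$ by dominated convergence. Using \eqref{first}, we arrive at
\[
\Im(G\Sigma)\le\gamma d\,\big(-0.92+0.8+o(1)\big),
\]
uniformly in $\omega$. This is negative for small $\gamma$, that is, for large $\mu$.
\end{proof}

\section{The threshold for small $|\delta|$}\label{S6}

Put $\beta=\lambda/\omega$. We have $|\delta|=4\omega^2$, and $p_F-p=\frac12(p-1)(p_F-1)\lambda$ with $p_F-1=4/(\mu+1)$. By Theorem \ref{T1}, it is therefore enough to prove the following for each $\eta>0$ and all small $\omega$:
\begin{itemize}
\item[(A)] (GE) holds if $0\le\beta\le(\frac12\Theta Q-\eta)\omega$;
\item[(B)] (GE) fails if $\beta\ge(\frac12\Theta Q+\eta)\omega$ and $p>p_S$.
\end{itemize}

\subsection{Reduction to a planar system}

In this section $f(\xi)=|\xi|^{p_F}$, so $V'=\xi-f$. Let $\beta$ range over a bounded set; then $p_F-p=O(\lambda)=O(\beta\omega)$. The formula \eqref{Gdef} for $G$ is valid for every $p$. It gives $G=G_1(1-i\omega\Theta_\omega)$, with $G_1\asymp1$ real and $\Theta_\omega=\Theta+O(\omega^2+\lambda)$. Write
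\[
h=(\omega^2/G_1)^{\frac1{p-1}},\qquad A=h(\xi-i\tilde v),
\]
and let a dot denote the derivative with respect to $\omega\sigma$.

\begin{lemma}\label{Lplane}
Let $\omega$ be small, and let $\eps$ be small depending on $\omega$ and the data. As long as $(\xi,\tilde v)$ stays in a fixed bounded set, the solution exists, $\phi=h(\xi+O(\omega^2))$, and
\begin{equation}\label{plane}
\dot\xi=\tilde v+\beta\xi-\omega\Theta f(\xi)+O\big(\omega(\omega+\beta)\bar r\big),\qquad
\dot{\tilde v}=-V'(\xi)+\beta\tilde v+O\big(\omega(\omega+\beta)\bar r\big).
\end{equation}
One may always take $\bar r=1$. If $A_1\ne0$, one may take for $\bar r$ the maximum of $|(\xi,\tilde v)|$ over the past.
\end{lemma}

\begin{proof}
Let $\eps'=C_0\eps/h$. By \eqref{slave}, $\|\rho\|/h\lesssim\omega^2(\bar r+\eps')^p+\eps'$. Replacing $\phi$ by $h\xi$ in \eqref{Aeq} thus causes an error
\[
O\big((\bar r+\eps')^{p-1}\big(\omega^2(\bar r+\eps')^p+\eps'\big)\big)
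\]
in the rescaled system. If $\bar r=1$, this is $O(\omega^2)$ for small $\eps$. If $A_1\neq0$ and $\bar r$ is the running maximum, then $\eps'\le C(\omega)\min\{\eps,\bar r\}$. The error is then at most $C\omega^2\bar r+C(\omega)\eps^{p-1}\bar r$, which is $O(\omega^2\bar r)$ for small $\eps$. Finally, $|\xi|^p-f(\xi)=O(\lambda|\xi|)$.
\end{proof}

For small $\beta$ we put $v=\tilde v+\beta\xi-\omega\Theta f(\xi)$ and $H=\frac12v^2+V(\xi)$. With $\epsilon=\beta+\omega$, the system becomes
\begin{equation}\label{Lien}
\dot\xi=v+O(\epsilon^2\bar r),\qquad\dot v=-V'+(2\beta-\omega\Theta f')v+O(\epsilon^2\bar r),
\end{equation}
and hence
\[
\dot H=(2\beta-\omega\Theta f')v^2+O(\epsilon^2\bar r^2).
\]
Let $E<E_*$ stay away from $E_*$, and let $\bar r^2\lesssim E$. An orbit starting in the potential well with $H=E$ follows the periodic orbit of $\ddot\xi=-V'$ for one turn, with relative error $O(\epsilon)$. During that turn $H$ changes by
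\begin{equation}\label{Mel}
D(E)+o(\epsilon E),\qquad D(E):=2\beta I(E)-\omega\Theta J(E).
\end{equation}

\begin{proof}[Proof of {\rm(A)}]
By the definition of $Q$, there are $0<E_1<E_2<E_*$, independent of $\omega$ and $\beta$, such that $D\le-c\,\omega$ on $[E_1,E_2]$. Within one turn $H$ varies by $O(\omega)$. By \eqref{Mel}, an orbit starting near the origin cannot cross the annulus $E_1\le H\le E_2$. So the solution is global.
\end{proof}

\subsection{A bound for global solutions}

For (B) we fix $u_0=0$ and $u_1\ge0$, supported in $(-1,1)$, with $\int u_1=1$. We suppose that the solution is global for all small $\eps$ and seek a contradiction. Let
\[
B(\tau)=\int_{-1}^1t^{\frac12+\lambda}w(t,ty)\,dy,\qquad t=e^\tau .
\]
Integrating \eqref{weq} in $x$ and recalling \eqref{Mdef}, we get
\begin{equation}\label{Beq}
B''-2\lambda B'+(\lambda^2+\omega^2)B=M\ge2^{1-p}|B|^p,\qquad B(0)=0,\quad B'(0)=\eps .
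\end{equation}
It follows that
\begin{equation}\label{Bbound}
B<2\big(2(\lambda^2+\omega^2)\big)^{\frac1{p-1}} .
\end{equation}
Indeed, when $B$ first reaches this level we have $B'\ge0$. From then on $B''\ge2^{-p}B^p$, which forces blow-up.

In the setting of Lemma \ref{Lplane},
\[
B(\tau)=\int_{X>e^{-\tau}}X^{-\frac12-\lambda}\phi(\tau+\log X,y)\,dy+O(\eps),
\]
and $\xi$ is Lipschitz in $\omega\sigma$. Hence $B=h(\pi\xi+o(1))$ as $\omega\to0$, for large $\tau$. By \eqref{Bbound} there is $K>1$, depending only on $\mu$ and on an upper bound for $\beta$, with the following property: for small $\omega$ and $\eps$, \emph{the orbit cannot reach $\xi=K$ while staying in a fixed bounded set}.

\subsection{Blow-up}

\begin{proof}[Proof of {\rm(B)}]
We distinguish three ranges of $\beta$. The constants $\beta_0$ and $\beta_1$ do not depend on $\omega$.

\medskip\noindent\emph{Small $\beta$: $(\frac12\Theta Q+\eta)\omega\le\beta\le\beta_0$.} Here $\epsilon\asymp\beta$ and $D(E)\asymp\beta E$ on $(0,E_*]$. Put $D_*=D(E_*)$. Call a time with $v=0$ and $\xi<0$ a \emph{turning point}; the orbit crosses $v=0$ transversally there. Let $E$ be the value of $H$ at a turning point at which $\bar r^2\lesssim E$. We claim that, if $\beta_0$ is small:
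\begin{itemize}
\item[(a)] if $E\le E_*-\frac58D_*$, there is a next turning point, at which $H$ has gained between $\frac12D(E)$ and $\frac32D(E)$;
\item[(b)] if $E_*-\frac38D_*\le E\le E_*+D_*$, the orbit reaches $\xi=K$.
\end{itemize}

Fix a small $\theta>0$, and then take $\beta_0$ small. For $E\le E_*-\theta^3$, claim (a) follows from \eqref{Mel}. For larger $E$, the orbit reaches $\xi=1-\theta$ in bounded time. On the way $H$ gains $\frac12D_*$, up to a relative error that tends to $0$ with $\theta$. On arrival, therefore, $H\le E_*-D_*/10$ in case (a) and $H\ge E_*+D_*/10$ in case (b).

In the strip $|\xi-1|\le\theta$ we have $E_*-V\asymp(\xi-1)^2$, and $V'\asymp1-\xi$ for $\xi<1$. As long as $H\le E_*-D_*/20$, it follows that $1-\xi\gtrsim|v|+\sqrt\beta$, and so $-\dot v\gtrsim|v|+\sqrt\beta$. As long as $H\ge E_*+D_*/20$, we have instead $\dot\xi\asymp v\gtrsim\sqrt\beta$. In both cases $|v|\lesssim\theta$, the time spent in the strip is $O(\beta^{-1/2})$, and the time integral of $v^2$ is $O(\theta^2)$. Thus $H$ changes by $O(\beta\theta^2+\beta^{3/2})$, and the assumed inequality for $H$ persists.

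In case (a) the orbit leaves the strip to the left, and gains a further amount close to $\frac12D_*$ before the next turning point. In case (b) it leaves to the right with $v>0$, and reaches $\xi=K$ in bounded time. The claim is proved.

By (a) and induction, for each small $\eps$ there is a first turning point with $H>E_*-\frac58D_*$, and $H\le E_*+D_*$ there. Since (b) is excluded, in fact $H<E_*-\frac38D_*$ there. By (a) again, $H$ is \emph{strictly} less than $E_*-\frac58D_*$ at all earlier turning points. This first turning point therefore depends continuously on $\eps$.

Consider the polar angle of $(\xi,v)$, chosen continuously in time and in $\eps$. Its initial value converges as $\eps\to0$. At the turning point just described it is an odd multiple of $\pi$, so it does not depend on $\eps$. But each turn multiplies $H$ by $1+O(\beta)$, so the number of turns tends to infinity as $\eps\to0$. This is a contradiction.

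\medskip\noindent\emph{Large $\beta$: $\beta\ge\beta_1$.} Take $b$ and $\sigma_1$ as in Lemma \ref{Llin}. For $t\le e^{\sigma_1}$ we have $|w|\lesssim\eps\omega^{-1}(tX)^{-1/2}$. As $p<2$, this gives $M(\tau)\lesssim(\eps\omega^{-1}e^{\lambda\tau})^p$ for $\tau\le\sigma_1$. By \eqref{Beq},
\[
e^{-\lambda\tau}B(\tau)=\frac\eps\omega\sin\omega\tau+\int_0^\tau\frac{\sin\omega(\tau-\tau')}\omega\,e^{-\lambda\tau'}M(\tau')\,d\tau' .
\]
Let $\tau=\sigma_1+\pi/\omega$. There are arbitrarily small $\eps$ for which $\sin\omega\tau=1$. The integral over $[\sigma_1,\tau]$ is nonnegative, and the integral over $[0,\sigma_1]$ is $O(b\eps/\omega)$. For a small fixed $b$ we conclude that
\[
B(\tau)\ge\tfrac12(b\beta\omega^2)^{\frac1{p-1}}e^{\pi\beta}.
\]
Since $p-1\ge p_S-1$, this contradicts \eqref{Bbound} if $\beta_1$ is large.

\medskip\noindent\emph{Intermediate $\beta$: $\beta_0\le\beta\le\beta_1$.} By compactness, we may suppose that $\omega\to0$ and that $\beta$ converges. The limit of \eqref{plane} is
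\begin{equation}\label{limit}
\ddot\xi-2\beta\dot\xi+(1+\beta^2)\xi=f(\xi).
\end{equation}
Its equilibria are an unstable focus at the origin and a saddle. Its energy increases strictly along non-constant orbits. A small circle about the origin in the $(\xi,\tilde v)$ plane is crossed only outwards, so at most two of its points lie on the stable manifold of the saddle. Take any other point $P$ of the circle. Its forward orbit is unbounded.

This orbit reaches $\xi=K+1$. Otherwise its energy would tend to infinity, so that eventually $\dot\xi\ne0$ whenever $\xi\geq0$. But $\xi$ cannot remain negative for longer than $\pi$, by \eqref{limit} and $f\ge0$. The orbit would thus enter $\xi\ge0$ with $\dot\xi>0$ and run on to $K+1$.

For \eqref{plane} with small $\omega$, the radius increases inside the circle and the angular speed is close to $-1$. The angle at which the orbit first meets the circle depends continuously on $\eps$, and is unbounded as $\eps\to0$. So the orbit passes through $P$ for arbitrarily small values of $\eps$. By continuous dependence over a finite time it then reaches $\xi=K$, a contradiction.

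This proves (B), and with it Theorem \ref{T3}.
\end{proof}

\section{Concluding remarks and open problems}

For $\delta<0$ the critical exponent of \eqref{CP} is in general not given by \eqref{formula}. Near $\delta=0$ it is determined by the disappearance of the periodic orbits of the planar system \eqref{Lien}, which is why the Abelian integrals $I$ and $J$ enter the constant $c(\mu)$.

We have not proved $p_c<p_F$ for all parameters. For each $\mu\in(3,\mu_0)$ a compact interval of negative $\delta$ remains, and we have not computed $\mu_0$. For any given pair $(\mu,\delta)$, Proposition \ref{Phopf} and Lemma \ref{Lell} provide the explicit sufficient condition $\Im(G\Sigma)<0$. We do not claim that it always holds.

Two further questions are open. The first is the exact value of $p_c$ for fixed $\delta$, and whether (GE) fails for every $p<p_c$. The second is whether the solutions in \eqref{amp} converge to a discretely self-similar solution.

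\appendix
\section{Special functions}\label{App}

The following facts can be found in, or follow directly from, \cite{AS}. For $Z\ge1$ we have $|P_{-1/2+i\omega}(Z)|\le1$. With $N=\sqrt\pi\,\Gamma(\frac12+i\omega)/\Gamma(1+i\omega)$ and $Z>1$,
\begin{equation}\label{Leg}
\tfrac12P_{-1/2+i\omega}(Z)=\Re\Big[\frac{(2Z)^{-\frac12+i\omega}}{i\omega N}\ {}_2F_1\Big(\frac14-\frac{i\omega}2,\frac34-\frac{i\omega}2;1-i\omega;Z^{-2}\Big)\Big].
\end{equation}

The function $\Xi(z)=\sum_{l\ge0}\big(\frac1{z+l}-\frac1{z+l+1/2}\big)$ is positive and decreasing on $(0,\infty)$. In each half-plane $\Re z\ge c>0$ it satisfies $\Xi(z)=\frac1{2z}+O(|z|^{-2})$ and $\Xi^{(m)}(z)=O(|z|^{-m-1})$. The reflection formula gives the identity in \eqref{dlow}, and $\sinh x\ge x+x^3/6$ gives the inequality. Differentiating Gauss's formula for ${}_2F_1(\gamma,\frac12;1+z;1)$ at $\gamma=0$ yields
\[
\sum_{j\ge1}\frac{(1/2)_j}{j\,(1+z)_j}=\Xi\big(\tfrac12+z\big).
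\]
At $z=0$, this identity and its derivative give $\sum m_j=2\log2$ and $\sum m_jh_j=\pi^2/3$.

Finally, the Fourier coefficients of $|\cos\theta|^p$ are
\begin{equation}\label{ck}
c_k=\frac{2^{-p}\,\Gamma(p+1)}{\Gamma(1+\frac p2+k)\,\Gamma(1+\frac p2-k)} .
\end{equation}
They are $O((1+|k|)^{-2})$ uniformly for $1\le p\le2$. For $p=1$ we have $|c_k|=c_0/|4k^2-1|$.

\end{document}
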